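\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Grav}{\mathit{Grav}}

\title{A proof of the BTT theorem via the Tate construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the operadic BTT theorem of Cirici and Horel: an algebra over the framed little disks operad whose circle action is trivial has a quasi-abelian Lie algebra. The proof uses neither moduli spaces of curves nor any formality theorem. It works over every commutative ring, removes the bound on the arity in positive characteristic, and gives the quantum version of the theorem at the same time.
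\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Bogomolov, Tian and Todorov (BTT), a compact K\"ahler manifold with trivial canonical bundle has unobstructed deformations \cite{Bog}, \cite{Tian}, \cite{Tod}. Its algebraic form says that, in characteristic zero, the degeneration condition on a dg $BV$-algebra forces its Lie algebra to be quasi-abelian (see \cite{Ter}, \cite{KKP}, and see \cite{BL} for commutative $BV_\infty$-algebras). Cirici and Horel \cite[Theorem 1.1]{CH} extended this to algebras over the framed little disks operad and to an arbitrary field. In characteristic $p$, their conclusion holds up to arity $p-1$.

The purpose of this note is to give a simpler proof of their theorem, which also yields a stronger statement.

\begin{theo}\label{main}
Let $K$ be a commutative ring and let $A$ be a dg algebra over the framed little disks operad, with coefficients in $K$. If $A$ satisfies the degeneration condition, then its underlying Lie algebra is quasi-abelian. In particular, it is quasi-abelian up to every arity.
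\end{theo}

The terms have the same meaning as in \cite{CH} and are recalled in Sections \ref{sec:operads} and \ref{sec:definitions}. The same argument gives the ``quantum'' BTT theorem, which is proved in \cite[Theorem 1.2]{CH} for fields of characteristic zero.

\begin{theo}\label{main2}
Under the same assumptions, $A^{hSO(2)}$ is quasi-abelian as an algebra over the gravity operad, and also as a shifted Lie algebra.
\end{theo}

The proof in \cite{CH} rests on Drummond-Cole's theorem \cite{DC}, which identifies the homotopy quotient of the framed little disks by the circle with the operad of moduli spaces $\overline{\mathcal M}_{0,n+1}$. It then uses the formality of that operad, obtained from Hodge theory or \'etale cohomology, and a cofibrant model of the Lie operad. The quantum theorem also needs the formality and the Koszul dual of the gravity operad. None of these results is used here. We only need two facts about configurations of $n\geq 2$ disks: the circle rotates them freely, and their homology vanishes above degree $n-1$.

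Our strategy is that of Katzarkov, Kontsevich and Pantev \cite{KKP} and of Braun and Lazarev \cite[Section 3.3]{BL}. They show that the Lie algebra $A[[u]]$ becomes quasi-abelian once $u$ is inverted, and then use degeneration to undo the inversion. Their first step uses the exponential of a strictly commutative product and their second step uses minimal models. Their argument is therefore confined to characteristic zero, and it is applied to framed little disks algebras by way of formality and rectification (see \cite{Tu}).

We carry out both steps on operads instead of algebras. Inverting $u$ means passing to the Tate construction, and the first step becomes Westerland's observation that this construction kills the little disks operad in arities at least $2$ \cite[Corollary 2.8]{Wes} (see also \cite[Corollary 6.5]{Wes} for a consequence in homology). The new ingredient is the second step, Proposition \ref{prop:detect}. It holds because the suspended homotopy orbits of $K$ lie in positive degrees, while its homotopy fixed points lie in non-positive degrees.

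\subsection*{Notations and conventions}
We write $\Mod_K$ for the derived $\infty$-category of $K$, with homological grading. All constructions are derived, and commutative algebras are $E_\infty$-algebras. We put $\TT=SO(2)$. A $\TT$-action on an object of an $\infty$-category is a functor from $B\TT$, and it is \emph{trivial} if this functor is equivalent to a constant one.

Our operads have one color, have no operations of arity $0$, and take values in $\Mod_K$ unless they are topological. They form an $\infty$-category $\Op$, with initial object $I$. Since operads are the algebras over a colored operad, their limits are computed aritywise, and lax symmetric monoidal functors and transformations can be applied to them aritywise. For instance, an operad $P$ and a commutative $K$-algebra $R$ give an operad $P\otimes R$.

\section{The operads involved}\label{sec:operads}

Let $F$ be the free operad monad on symmetric sequences. The complex $FV(n)$ is the sum of the tensor products $\bigotimes_v V(n_v)$ over rooted trees with $n$ labeled leaves, where $n_v\geq 1$ is the number of inputs of the vertex $v$. Every operad $P$ is the colimit of its monadic resolution by the free operads $F^{k+1}P$ (see \cite[Section 4.7.3]{HA}). Hence
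\begin{equation}\label{eq:maps}
\Map_{\Op}(P,Q)\simeq\lim_{[k]\in\Delta}\ \prod_{n\geq 1}\Map_{\Mod_K}\big((F^kP)(n),Q(n)\big)^{h\Sigma_n}.
\end{equation}
We call $P$ \emph{reduced} if the unit $K\to P(1)$ is an equivalence.

\begin{lemm}\label{lem:maps}
Let $P$ and $Q$ be operads.
\begin{enumerate}
\item If $P$ is reduced and $Q(n)\simeq 0$ for all $n\geq 2$, then $\Map_{\Op}(P,Q)$ is contractible.
\item If, for all $n$, the homology of $P(n)$ lies in degrees $\geq n-1$ and that of $Q(n)$ lies in degrees $\leq n-1$, then $\Map_{\Op}(P,Q)$ is discrete.
\end{enumerate}
\end{lemm}

\begin{proof}
In the first case only the factors with $n=1$ contribute to \eqref{eq:maps}, and these depend on $P$ only through $P(1)$. So $I\to P$ induces an equivalence $\Map_{\Op}(P,Q)\simeq\Map_{\Op}(I,Q)\simeq *$.

In the second case, the homology of $(F^kP)(n)$ lies in degrees $\geq n-1$ for all $k$, because $\sum_v(n_v-1)=n-1$ for a tree with $n$ leaves. Thus \eqref{eq:maps} is a limit of discrete spaces.
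\end{proof}

Let $D_2$ be the topological little disks operad and let $D=C_*(D_2;K)$. The group $\TT$ acts on both by rotation, and the framed little disks operad is $FD_2=D_2\rtimes\TT$. The space $D_2(n)$ is equivalent to the space of configurations of $n$ points in the plane, so $H_i(D(n))=0$ for $i>n-1$ by \cite{Arn}.

Let $L=\Sigma^2\Lie\otimes K$, where $\Lie$ is the spectral Lie operad. This is a reduced operad whose homology is the operad of Lie algebras with a bracket of degree $1$ (see \cite[Example 9.50]{Ching}). In particular, the homology of $L(n)$ is concentrated in degree $n-1$. Koszul duality provides a map $\lambda:L\to D$, and the underlying Lie algebra of a $D$-algebra is its restriction along $\lambda$. We shall not need to know how $\lambda$ is constructed.

\begin{prop}\label{prop:lift}
Every map of operads $L\to D$ lifts along $D^{h\TT}\to D$, uniquely up to homotopy.
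\end{prop}

\begin{proof}
The space $\Map_{\Op}(L,D)$ is discrete by Lemma \ref{lem:maps}, and $\TT$ is connected. Therefore
\[\Map_{\Op}(L,D^{h\TT})\simeq\Map_{\Op}(L,D)^{h\TT}\simeq\Map_{\Op}(L,D).\qedhere\]
\end{proof}

Finally, the gravity operad $\Grav$ is the reduced operad that agrees with $D^{h\TT}$ in arities at least $2$ (see \cite[Section 2]{Wes}). It comes with a map $\Grav\to D^{h\TT}$. As usual, the unary operations $D^{h\TT}(1)=K^{h\TT}$ other than the scalars are not counted as gravity operations.

\section{Quasi-abelianity and degeneration}\label{sec:definitions}

By Lemma \ref{lem:maps}, a reduced operad $G$ has a unique augmentation $G\to I$. We say that a map $G\to Q$ is \emph{trivial} if it is homotopic to the composite $G\to I\to Q$. Composing a trivial map with any map $Q\to Q'$ gives a trivial map. Recall also that a $G$-algebra structure on a complex $A$ amounts to a map from $G$ to the endomorphism operad $\End_A$ (see \cite[Remark 5.5]{Hau}).

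\begin{defi}
An algebra $A$ over a reduced operad $G$ is \emph{quasi-abelian} if its structure map $G\to\End_A$ is trivial. It is \emph{quasi-abelian up to arity $n$} if the truncation of this map to arities at most $n$ is trivial.
\end{defi}

The first condition implies the second for every $n$.

Let now $A$ be an $FD_2$-algebra in $\Mod_K$. The unary operations $FD_2(1)\simeq\TT$ act on $A$, and hence on $\End_A$ by conjugation. The latter action is the composite of functors
\begin{equation}\label{eq:conj}
B\TT\xrightarrow{\ A\ }\Mod_K^{\simeq}\xrightarrow{\ \End\ }\Op.
\end{equation}
Inside $FD_2$, rotating an element of $D_2$ is the same as conjugating it by an element of $\TT$. So the restriction of the structure map to $D_2$ is a $\TT$-equivariant map of operads
\[\rho:D\to\End_A.\]
This is the standard description of algebras over a semi-direct product (see \cite{SW}, and see \cite[Section 5.4.2]{HA} and \cite[Section 2.1]{HKK} for the $\infty$-categorical form). Since homotopy fixed points are lax symmetric monoidal, $A^{h\TT}$ is an algebra over $D^{h\TT}$ through
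\begin{equation}\label{eq:fixed}
D^{h\TT}\xrightarrow{\ \rho^{h\TT}\ }(\End_A)^{h\TT}\longrightarrow\End_{A^{h\TT}}.
\end{equation}
The structures in Theorem \ref{main2} are the restrictions of \eqref{eq:fixed} to $\Grav$ and to $L$.

\begin{defi}
The algebra $A$ satisfies the \emph{degeneration condition} if the $\TT$-action on its underlying complex is trivial.
\end{defi}

Equivalently, the $C_*(\TT;K)$-module $A$ is equivalent to one restricted along $C_*(\TT;K)\to K$, which is the formulation in \cite{CH}. By \eqref{eq:conj}, the degeneration condition implies that the $\TT$-action on the operad $\End_A$ is trivial.

\section{The Tate construction}

For a complex $X$ with a $\TT$-action, there is a natural fiber sequence
\begin{equation}\label{eq:norm}
\Sigma X_{h\TT}\longrightarrow X^{h\TT}\longrightarrow X^{t\TT}
\end{equation}
with the following two properties.
\begin{enumerate}
\item[(T1)] The second map is a transformation of lax symmetric monoidal functors.
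\item[(T2)] If $X\simeq C_*(\TT;K)\otimes W$ is induced from a complex $W$, then $X^{t\TT}\simeq 0$.
\end{enumerate}
For spectra, these are \cite[Corollary I.4.3]{NS} and \cite[Theorem 5.2.5]{Rog}, and they pass to $K$-modules. In classical terms, $X^{h\TT}$ and $X^{t\TT}$ are the negative and periodic cyclic complexes $X[[u]]$ and $X((u))$.

\begin{lemm}[Westerland]\label{lem:vanish}
The operad $D^{t\TT}$ is zero in arities $n\geq 2$.
\end{lemm}

\begin{proof}
The direction from the center of the first disk to the center of the second is an equivariant map $D_2(n)\to\TT$. If $Y$ is its fiber over $1$, the action map $\TT\times Y\to D_2(n)$ is a homeomorphism. So $D(n)$ is induced and (T2) applies.
\end{proof}

Give $K$ the trivial action and form the following pullback of commutative $K$-algebras:
\[
\begin{tikzcd}
S\ar[r,"\beta"]\ar[d,"\alpha"']&K^{h\TT}\ar[d]\\
K\ar[r]&K^{t\TT}.
\end{tikzcd}
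\]
Let $\eta:K\to K^{h\TT}$ be the unit.

\begin{lemm}\label{lem:S}
The maps of commutative $K$-algebras $\beta$ and $\eta\alpha$ are homotopic.
\end{lemm}

\begin{proof}
By \eqref{eq:norm}, the fiber of $\alpha$ is $\Sigma K_{h\TT}=\Sigma C_*(B\TT;K)$, whose homology lies in positive degrees. So $S$ is connective and $H_0(S)=K$. On the other hand, the homology of $K^{h\TT}=C^{-*}(B\TT;K)$ lies in non-positive degrees, and the connective cover of this algebra is $K$. The universal properties of connective covers and truncations \cite[Section 7.1.3]{HA} give equivalences
\[\Map(S,K^{h\TT})\simeq\Map(S,K)\simeq\Map(H_0(S),K)\simeq *\]
between spaces of maps of commutative $K$-algebras.
\end{proof}

The next proposition plays the role of the injectivity of $V[[u]]\to V((u))$.

\begin{prop}\label{prop:detect}
Let $E$ be an operad with trivial $\TT$-action, let $G$ be a reduced operad, and let $g:G\to E^{h\TT}$ be a map of operads. If the composite $G\to E^{h\TT}\to E^{t\TT}$ is trivial, then $g$ is trivial.
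\end{prop}

\begin{proof}
Since the action is trivial, there are maps of operads $E\to E^{h\TT}\to E^{t\TT}$. By (T1), we may extend scalars to $K^{h\TT}$ and to $K^{t\TT}$. This gives the right-hand square in the following diagram of operads:
\[
\begin{tikzcd}
E\otimes S\ar[r,"1\otimes\beta"]\ar[d,"1\otimes\alpha"']&E\otimes K^{h\TT}\ar[r,"\mu"]\ar[d]&E^{h\TT}\ar[d]\\
E\ar[r]&E\otimes K^{t\TT}\ar[r]&E^{t\TT}.
\end{tikzcd}
\]
Both squares are pullbacks, as we can check in each arity. For the left one, this holds because tensoring with $E(n)$ is exact. For the right one, the map on vertical fibers is the value at $V=E(n)$ of a natural transformation
\[V\otimes\Sigma K_{h\TT}\longrightarrow\Sigma V_{h\TT}\]
between endofunctors of $\Mod_K$. Both functors preserve colimits and the transformation is an equivalence for $V=K$, so it is an equivalence for all $V$.

Let $t:G\to E$ be the trivial map. The composites of $t$ and of $g$ with the maps to $E^{t\TT}$ are both trivial, hence homotopic. As the outer rectangle is a pullback, there is a map $f:G\to E\otimes S$ with $(1\otimes\alpha)f\simeq t$ and $\mu(1\otimes\beta)f\simeq g$. By Lemma \ref{lem:S},
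\[g\simeq\mu(1\otimes\beta)f\simeq\mu(1\otimes\eta)(1\otimes\alpha)f\simeq\mu(1\otimes\eta)t,\]
and the last map is trivial.
\end{proof}

\section{Proof of the main results}

Both theorems follow from one statement.

\begin{prop}\label{prop:main}
Let $A$ be an $FD_2$-algebra in $\Mod_K$ satisfying the degeneration condition. For every reduced operad $G$ and every map $G\to D^{h\TT}$, the composite
\[G\longrightarrow D^{h\TT}\xrightarrow{\ \rho^{h\TT}\ }(\End_A)^{h\TT}\]
is trivial.
\end{prop}

\begin{proof}
By (T1), the equivariant map $\rho$ gives a commutative diagram of operads
\[
\begin{tikzcd}
G\ar[r]&D^{h\TT}\ar[r]\ar[d]&(\End_A)^{h\TT}\ar[d]\\
&D^{t\TT}\ar[r]&(\End_A)^{t\TT}.
\end{tikzcd}
\]
The map $G\to D^{t\TT}$ is trivial by Lemmas \ref{lem:vanish} and \ref{lem:maps}(1). Hence so is $G\to(\End_A)^{t\TT}$. The action on $\End_A$ is trivial by the degeneration condition, so Proposition \ref{prop:detect} applies.
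\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lift $\lambda$ to $D^{h\TT}$ using Proposition \ref{prop:lift}. The map $\rho\lambda:L\to\End_A$ that classifies the underlying Lie algebra is then homotopic to the composite
\[L\longrightarrow D^{h\TT}\longrightarrow(\End_A)^{h\TT}\longrightarrow\End_A.\]
It is trivial by Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Proposition \ref{prop:main} to $G=\Grav$ and to $G=L$, and compose with the second map in \eqref{eq:fixed}.
\end{proof}

\begin{rema}
As in \cite{CH}, the Lie algebras in Theorem \ref{main} are algebras over the operad $L$. In characteristic $p$, formal moduli problems are governed by the richer structure of a partition Lie algebra \cite{BM}. We make no claim about that structure, or about unobstructedness in characteristic $p$.
\end{rema}

\end{document}
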